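\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{\ \hfill\mbox{$\Box$}\vspace{\baselineskip}}
\newenvironment{proof}{\noindent {\bf Proof:}}{{\qed}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title{Splitting and triangulating:\\ the toric $g$-conjecture for spheres with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stanley conjectured that the toric $g$-vector of a Gorenstein* lattice is an
$M$-sequence. The conjecture is open even for convex polytopes.
We prove it, for lattices that are Gorenstein* over $\FF$, whenever the facets
that omit at least three vertices have a common shallow triangulation.
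Nothing is assumed about the other facets.
As a consequence we determine the toric $g$-vectors of all $d$-polytopes, and of
all regular cell decompositions of the $(d-1)$-sphere with the intersection
property, that have at most $d+4$ vertices.
The proof uses a splitting of the $g$-polynomial along a facet that omits two
vertices, and it applies where the sphere has no shallow triangulation and no
convex realization.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
The $g$-theorem says that the $g$-vectors of simplicial polytopes are exactly
the $M$-sequences \cite{BL,St80}. When Stanley extended the $g$-vector to
Eulerian posets, he conjectured that it remains an $M$-sequence for every
Gorenstein* lattice \cite[Section 4]{St87}. This class contains the face lattices
of all convex polytopes, and of all regular cell decompositions of spheres in which
two cells intersect in a cell.

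The conjecture has a linear part, that the $g$-vector is nonnegative, and a
nonlinear part, that it satisfies Macaulay's inequalities. For convex polytopes
the linear part is Karu's theorem \cite{Karu}. The nonlinear part is open,
because intersection cohomology is not a ring; see \cite{Braden}.
Without convexity the linear part is open too. Billera and Nevo \cite{BN}
verified it for the Bier spheres over multiplexes.

One general method gives both parts. A shallow triangulation has the same
$h$-vector as the complex it subdivides \cite{Bayer93}, and the $g$-theorem is now
known for simplicial spheres \cite{Adi,PP,KX}. Bayer \cite{Bayer04} used a shallow
triangulation to explain the toric $h$-vectors of the ordinary polytopes. She went on
to ask for a ring attached to those polytopes, and for further classes
with a tractable $h$-vector.

The method fails as soon as one proper face is an octahedron, and replacing
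triangulations by other rings does not repair it. The toric $g$-polynomial calls for an
octahedral cell to carry a standard graded algebra with Hilbert series
$(1+2t)/(1-t)^4=1+6t+18t^2+40t^3+\cdots$, mapping onto the face ring of its
boundary. That face ring has Hilbert series $1+6t+18t^2+38t^3+\cdots$ and is defined by
quadrics. The map would be bijective in degrees at most two, hence an
isomorphism, which is impossible.

We show that the triangulation is needed on only part of the sphere.

\begin{theorem}\label{main}
Let $P$ be a lattice that is Gorenstein* over $\FF$. Suppose that the complex
generated by the facets omitting at least three vertices has a shallow
triangulation. Then the toric $g$-vector of $P$ is an $M$-sequence.
\end{theorem}

\begin{corollary}\label{few}
Let $P$ be Gorenstein* over $\FF$, of rank $d+1$. If every facet has at most
$d+1$ vertices or omits at most two vertices, then $g(P)$ is an $M$-sequence.

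In particular, $(g_0,\ldots,g_{\lfloor d/2\rfloor})$ is the toric $g$-vector of
such a lattice with at most $d+4$ vertices if and only if it is an $M$-sequence
with $g_1\le3$. The same characterization holds for convex $d$-polytopes with
at most $d+4$ vertices.
\end{corollary}

The range $d+4$ is the first in which convexity is a real restriction. Spheres
with at most $d+3$ vertices are polytopal \cite{Kl}, whereas $42$ of the
$3$-spheres with eight vertices are not \cite{AS}. To our knowledge the
Macaulay inequalities in Corollary~\ref{few} are new for convex polytopes, and
the nonnegativity is new for nonpolytopal spheres of arbitrary dimension.
We do not settle Stanley's conjecture in general.

Section~2 splits the $g$-polynomial along a facet that omits two vertices.
Section~3 shows that the hypothesis of Theorem~\ref{main} passes to both terms of
the splitting. Section~4 compares one of the terms with the whole. For
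polytopes this comparison is a case of Kalai's monotonicity \cite{BM,Braden}; for
other spheres it needs a separate proof. Section~5 derives the Macaulay
inequalities.

\subsection{Definitions}
A finite graded lattice $P$, with rank function $\rho$, is {\em Gorenstein*}
if for all $x<z$ the order complex of the open interval $(x,z)$ has the homology
of a sphere of dimension $\rho(z)-\rho(x)-2$. All homology is taken over $\FF$.
Intervals of $P$ are again Gorenstein*, and $P$ is Eulerian, that is,
$\mu(x,z)=(-1)^{\rho(z)-\rho(x)}$.

We call the elements of $P$ {\em faces}, the atoms {\em vertices}, and the coatoms
{\em facets}. In an Eulerian lattice every face is a join of vertices and a meet
of facets. So we identify a face with its vertex set, and we write, for example,
$\phi a$ for $\phi\cup\{a\}$. A face of rank $e$ has at least $e$ vertices. A
facet is {\em large} if it omits at most two vertices of $P$. We write $P/x$
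for $[x,\hat1]$, and a face $x$ also stands for the lattice $[\hat0,x]$.

\begin{definition}[\cite{St87}]\label{defg}{\em
For an Eulerian lattice $P$ of rank $e$, put
\[
H(P)=\frac{g(P,t)}{(1-t)^e},\qquad H^\circ(P)=\frac{t^e g(P,1/t)}{(1-t)^e}.
\]
The {\em toric $g$-polynomials} $g(P,t)=\sum_i g_it^i$ are determined by the
following conditions: $g(P,t)=1$ if $e=0$, $\deg g(P,t)<e/2$ if $e>0$, and
\begin{equation}\label{rec}
H(P)=\sum_{x\in P}H^\circ(x).
\end{equation}
}\end{definition}

A $d$-polytope has $e=d+1$, and $g_1$ is the number of vertices minus $e$.
For simplicial spheres $g$ is the usual $g$-polynomial. Note that
$H^\circ(P)$ is obtained from $(-1)^eH(P)$ by substituting $1/t$ for $t$.
Throughout, $y=t/(1-t)$, so the substitution sends $y$ to $-1-y$.
Inequalities between polynomials or series are coefficientwise.

An {\em $M$-sequence} is the Hilbert function of a standard graded algebra.
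Equivalently, it counts by degree the members of a nonempty order ideal of monomials.

\begin{definition}{\em
Let $\K$ be an order ideal of $P\setminus\{\hat1\}$. A {\em triangulation} of
$\K$ is a simplicial complex $K$, on the vertices in $\K$, such that
\begin{enumerate}
\item for every $\tau\in K$, the {\em carrier} $\bigvee\tau$ belongs to $\K$;
\item for every $x\ne\hat0$ in $\K$, the complex
$K_x=\{\tau\in K:\bigvee\tau\le x\}$ is a homology ball of dimension
$\rho(x)-1$, whose interior faces are those with carrier $x$.
\end{enumerate}
Following \cite{Bayer93}, it is {\em shallow} if
$\rho(\bigvee\tau)\le2|\tau|-1$ for all nonempty $\tau\in K$.
We call $P$ {\em tame} if it is Gorenstein* and some order ideal $\K$
containing all facets that are not large has a shallow triangulation.
}\end{definition}

Theorem~\ref{main} states that the $g$-vector of a tame lattice is an $M$-sequence.

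\section{Splitting the $g$-polynomial}
In this section $P$ is any Eulerian lattice. If $F$ is a facet and $\phi\le F$,
then Weisner's theorem \cite[Corollary 3.9.3]{EC1}, applied to $[\phi,\hat1]$, gives
\begin{equation}\label{weis}
\sum_{x\wedge F=\phi}(-1)^{\rho(x)-\rho(\phi)}=0.
\end{equation}

Suppose first that $F$ omits only the vertex $c$. By (\ref{weis}), $\phi c$ is a
face for every $\phi\le F$. So $P$ is the product of $F$ with a two-element chain;
it is a {\em pyramid} over $F$ with {\em apex} $c$. Induction in (\ref{rec}) gives the
familiar formulas $g(P)=g(F)$ and $H^\circ(P)=yH^\circ(F)$.

\begin{lemma}\label{types}
Let the facet $F$ omit exactly two vertices $a$ and $b$. Each face $\phi\le F$ is
of exactly one of the following types.
\begin{enumerate}
\item {\em One-sided:} exactly one of $\phi a$, $\phi b$ is a face, and $\phi ab$ is not.
\item {\em Vertical:} $\phi ab$ is a face covering $\phi$, and $\phi a$, $\phi b$ are not faces.
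\item {\em Two-sided:} $\phi a$, $\phi b$ and $\phi ab$ are all faces, and $\phi ab$ is a twofold
pyramid over $\phi$.
\end{enumerate}
In particular $\hat0$ is two-sided, so $ab$ is a face of rank two.
\end{lemma}
\begin{proof}
Besides $\phi$, the only possible terms of (\ref{weis}) are $\phi a$, $\phi b$
and $\phi ab$. Either of the first two, if it is a face, covers $\phi$. If $\phi ab$
is not a face, then (\ref{weis}) gives type 1. If it covers $\phi$, we have type 2.
Otherwise $[\phi,\phi ab]$ has rank two, so it has two middle elements, and we
have type 3.
\end{proof}

The next formula resembles the one for an edge contraction in a simplicial
sphere \cite{Nevo}. Here the faces need not be simplices.

\begin{theorem}\label{split}
If the facet $F$ of $P$ omits exactly two vertices $a$ and $b$, then
\[
g(P,t)=g(F,t)+t\,g(P/ab,t).
\]
\end{theorem}
\begin{proof}
Use induction on the rank $e$ of $P$, which is at least three. The right side has
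degree less than $e/2$. So it is enough to check (\ref{rec}) with the right side
in place of $g(P,t)$, and we make that replacement in $H(P)$ and $H^\circ(P)$.

Let $\phi\le F$ be vertical. Then
\begin{equation}\label{vert}
H(\phi ab)=(1+y)H(\phi)+y(1+y)H([ab,\phi ab]),
\end{equation}
by induction if $\phi<F$, and by our replacement if $\phi=F$.
Substituting $1/t$ for $t$ gives
\[
H^\circ(\phi ab)=yH^\circ(\phi)+y(1+y)H^\circ([ab,\phi ab]).
\]
We claim that for every $\phi\le F$,
\begin{equation}\label{fibre}
\sum_{x\wedge F=\phi}H^\circ(x)=(1+y)H^\circ(\phi)+y(1+y)H^\circ([ab,\phi ab]),
\end{equation}
where the last term is omitted if $\phi$ is one-sided. We have just shown this
for vertical $\phi$. For one-sided $\phi$ it is the pyramid formula. For two-sided
$\phi$ the left side is $(1+2y+y^2)H^\circ(\phi)$, and so is the right side, because
$[ab,\phi ab]\cong[\hat0,\phi]$.

Sum (\ref{fibre}) over $\phi\le F$. The faces $\phi ab$ that occur are exactly the elements
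of $P/ab$, so the sum is $(1+y)H(F)+y(1+y)H(P/ab)$. By (\ref{vert}) this is $H(P)$.
\end{proof}

\section{Triangulating the remaining facets}
The first lemma is the result of \cite{Bayer93} on shallow triangulations, in the
form needed for lattices.

\begin{lemma}\label{shallow}
Let $P$ be Gorenstein* of rank $e\ge1$, and let $K$ be a shallow triangulation of
$P\setminus\{\hat1\}$. Then $K$ is a homology sphere of dimension $e-2$, and $g(K)=g(P)$.
\end{lemma}
\begin{proof}
Let $\tau\in K$ have carrier $x$, and for $x\le z<\hat1$ let $L_z$ be the link of
$\tau$ in $K_z$. Then $L_x$ is a homology sphere. For $z>x$, $L_z$ is a homology
ball whose boundary is the union of the $L_{z'}$ with $x\le z'<z$. Filter the
augmented chain complex of $\lk_K\tau$ by the rank of $z$. Up to a shift, its
homology is that of the complex with basis $[x,\hat1)$ in which the boundary of $z$ is
the sum of the elements that $z$ covers. The same complex computes the reduced
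homology of the interval $(x,\hat1)$. So $\lk_K\tau$ has the homology of a sphere
of its own dimension.

For $x<\hat1$ put $W(x)=\sum_{\tau\in K_x}y^{|\tau|}$, and let $W^\circ(x)$ be the
part of this sum over the faces with carrier $x$. Then
$W(x)=\sum_{z\le x}W^\circ(z)$. By the Dehn--Sommerville relations for balls,
$W(x)$ is obtained from $(-1)^{\rho(x)}W^\circ(x)$ by substituting $1/t$ for $t$.
Hence
\[
(1-t)^{\rho(x)}W(x)=\sum_{\bigvee\tau=x}(t-1)^{\rho(x)-|\tau|}.
\]
For $x\ne\hat0$ this has degree less than $\rho(x)/2$, since $K$ is shallow.
Definition~\ref{defg} now gives $W^\circ(x)=H^\circ(x)$. Summing over $x<\hat1$ yields
$(1-t)h(K,t)=g(P,t)-t^eg(P,1/t)$, and so $g(K)=g(P)$.
\end{proof}

\begin{lemma}\label{corank}
Let $\K$ be an order ideal of $P\setminus\{\hat1\}$ in which every face $x$ has at
most $\rho(x)+1$ vertices. Then $\K$ has a shallow triangulation.
\end{lemma}
\begin{proof}
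Call a face $c\ne\hat0$ of $\K$ a {\em core} if it is not a pyramid. Every facet of
a core $c$ omits at least two vertices of $c$. So $c$ has $\rho(c)+1$ vertices, and
each facet omits exactly two and is Boolean. Join two vertices of $c$ if their
complement is a facet of $c$. Every ridge lies in two facets, so any three vertices
span zero or two edges. The graph is therefore complete bipartite. Call its parts
$A_c$ and $B_c$, with $2\le|A_c|\le|B_c|$. The proper faces of $c$ are the sets that
contain neither part. In particular $\bigvee A_c=c$.

Let $K$ consist of the vertex sets that have their join in $\K$ and contain no
$A_c$. A face $x\in\K$ is either Boolean, in which case $K_x$ is a simplex, or an
iterated pyramid over the unique core $c\le x$, with a set $C$ of apexes. In the second
case $K_x$ is the join of the boundary of the simplex on $A_c$ with the simplex
on $B_c\cup C$. This is a ball of dimension $\rho(x)-1$. Its interior faces are
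those containing $B_c\cup C$, and these are the faces with carrier $x$. Finally,
\[
\rho(x)=|A_c|+|B_c|+|C|-1\le 2|B_c\cup C|-1,
\]
so $K$ is shallow.
\end{proof}

The link of an edge in a shallow triangulation need not be shallow. It is shallow
for the edge in Theorem~\ref{split}.

\begin{lemma}\label{hered}
Let $P$ be tame, with ideal $\K$ and triangulation $K$. Every facet of $P$ is tame.
If a facet $F$ omits exactly $a$ and $b$, then $P/ab$ is tame. If moreover
$ab\in\K$, then $\lk_K(ab)$ is a shallow triangulation of $\K\cap[ab,\hat1)$.
\end{lemma}
\begin{proof}
A facet of a facet $G$ has the form $G\wedge G'$, for another facet $G'$ of $P$. If
it omits three vertices of $G$, then $G'$ is not large, so $G\wedge G'\in\K$. Thus $G$ is tame.

Every atom of $P/ab$ is the join of $ab$ with one vertex. So a large facet of $P$ that
contains $ab$ is also large in $P/ab$. It remains to prove the last assertion.

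For $x>ab$ in $\K$, the link of $ab$ in $K_x$ is a homology ball of dimension
$\rho(x)-3$. Its interior faces are the $\tau$ with $\bigvee(\tau\cup ab)=x$.
Take such a $\tau$, and let $\phi=\bigvee\tau\le F$. We show that
\begin{equation}\label{linkshallow}
\rho(x)\le2|\tau|+1.
\end{equation}
If $\phi ab$ is a face, then it equals $x$, and
$\rho(x)\le\rho(\phi)+2\le2|\tau|+1$. Otherwise $\phi$ is one-sided; say $\phi b$ is
not a face. If the carrier of $\tau\cup\{b\}$ omitted $a$, it would be a pyramid
with apex $b$, and $\phi b$ would be a face. So this carrier is $x$, and
(\ref{linkshallow}) is the shallowness of $K$ at $\tau\cup\{b\}$.

Taking $|\tau|=1$ shows that every vertex of the link lies over an atom of $P/ab$.
Over each atom in $\K$ the link is a single point. So the link triangulates
$\K\cap[ab,\hat1)$, and it is shallow by (\ref{linkshallow}).
\end{proof}

\section{Comparing the edge figure with the sphere}
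We use the $g$-theorem for simplicial spheres in the following form. It is a
consequence of the Lefschetz theorem of Papadakis and Petrotou \cite{PP}, stated
for $\FF$-homology spheres in \cite{KX}; see also \cite{Adi}. Fix an infinite field
${\bf k}$ of characteristic two, and write ${\bf k}[T]$ for the face ring of $T$.

\begin{theorem}[\cite{PP,KX}]\label{gthm}
Let $T$ be a simplicial homology sphere of dimension $m-2$. The quotient of
${\bf k}[T]$ by $m$ general linear forms has Hilbert series $g(T,t)$.
\end{theorem}

It follows already that {\em tame lattices have nonnegative $g$-vectors}. If no
facet is large, use Lemma~\ref{shallow} and Theorem~\ref{gthm}. Otherwise use the
pyramid formula or Theorem~\ref{split}, with Lemma~\ref{hered} and induction on
the rank.

\begin{proposition}\label{mono}
Let $P$ be tame, and let the facet $F$ omit exactly $a$ and $b$. Then
$g(P/ab)\le g(P)$.
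\end{proposition}
\begin{proof}
The proof is by induction on the rank $e\ge3$.

\noindent{\em Case 1. Some large facet $G$ contains $ab$.}
First we show that
\begin{equation}\label{inG}
g([ab,G])\le g(G).
\end{equation}
We have $G=\phi ab$ for $\phi=G\wedge F$. If $\phi$ is vertical, (\ref{inG}) is the
induction hypothesis for the tame lattice $G$. If $\phi$ is two-sided, both sides
equal $g(\phi)$.

If $G$ omits only one atom of $P/ab$, then
$g(P/ab)=g([ab,G])\le g(G)\le g(P)$. The last inequality follows from the pyramid
formula, or from Theorem~\ref{split} and nonnegativity.

Otherwise $G$ omits two vertices $u$ and $v$ of $P$, and $ab$ is two-sided with
respect to $G$. Theorem~\ref{split}, applied to $P$ and to $P/ab$, gives
\begin{align*}
g(P)&=g(G)+t\,g(P/uv),\\
g(P/ab)&=g([ab,G])+t\,g(P/abuv).
\end{align*}
The face $abuv$ has rank four, so $uv$ is two-sided with respect to $F$. Thus $F$
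omits exactly two atoms of the tame lattice $P/uv$, and their join is $abuv$. By
induction $g(P/abuv)\le g(P/uv)$. With (\ref{inG}) this settles the case.

\noindent{\em Case 2. No large facet contains $ab$.}
Let $\K$ and $K$ be as in the definition of tameness. Then $[ab,\hat1)\subseteq\K$.
By Lemmas~\ref{hered} and~\ref{shallow}, $\Lambda=\lk_K(ab)$ is a homology sphere
of dimension $e-4$ with $g(\Lambda)=g(P/ab)$.

Every large facet other than $F$ omits $a$ or $b$, so it omits exactly one vertex
of $F$. That vertex is an apex of $F$. Let $C$ be the set of apexes arising in
this way, and let $E$ be the meet of all large facets. Then $F$ is an iterated
pyramid over $E$ with apex set $C$. Hence
\[
g(F)=g(E),\qquad \rho(E)+|C|=e-1.
\]
There are $|C|+2$ vertices outside $E$. A facet containing $E$ contains at least
$|C|$ of them, by its rank, and so is large. Therefore no facet contains both $E$
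and $ab$; in particular $E\ne\hat0$.

Each proper face of $E$ lies in a facet that does not contain $E$. That facet is
not large, so the face belongs to $\K$. By Lemma~\ref{shallow},
$T=\bigcup_{x<E}K_x$ is a homology sphere of dimension $\rho(E)-2$ with $g(T)=g(F)$.

If $\tau\in\Lambda$, then $\tau\cup ab$ lies in a facet, and this facet does not
contain $E$. So $\tau\cap E\in T$, while $\tau\setminus E\subseteq C$. Thus
${\bf k}[\Lambda]$ is a quotient of the polynomial ring ${\bf k}[T][x_c:c\in C]$.

Divide the latter ring by the variables $x_c$ and by $\rho(E)$ general linear
forms. These are $e-1$ forms in all, and by Theorem~\ref{gthm} the quotient has
Hilbert series $g(F)$. General forms give the smallest quotient. So the quotient of
${\bf k}[\Lambda]$ by $e-1$ general linear forms has Hilbert series at most $g(F)$.

On the other hand, the first $e-2$ of these forms leave a quotient of
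${\bf k}[\Lambda]$ with Hilbert series $g(\Lambda)$, again by Theorem~\ref{gthm}. The last
form lowers the dimension in degree $i$ by at most $g_{i-1}(\Lambda)$. Therefore
\[
(1-t)\,g(P/ab)\le g(F),
\]
and by Theorem~\ref{split} this is the inequality to be proved.
\end{proof}

\section{The Macaulay inequalities from the splitting}
The last ingredient is numerical. It is a two-term form of an inequality of
Bj\"orner, Frankl and Stanley \cite{BFS}, and we include the short proof.

\begin{lemma}\label{mac}
Let $A$ and $B$ be polynomials whose coefficients are $M$-sequences, and let
$C=A+tB$. If $B\le C$, then the coefficients of $C$ form an $M$-sequence.
\end{lemma}
\begin{proof}
Order the monomials of each degree so that $m$ precedes $m'$ if the last
variable with different exponents has the smaller exponent in $m$.
The {\em shadow} $\partial\mathcal F$ of a set of monomials of degree $k+1$ is the
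set of their divisors of degree $k$. By Macaulay's theorem, initial segments have
the smallest shadows, and their shadows are initial segments. So it suffices to
find, for each $k\ge1$, a set $\mathcal F$ of $C_{k+1}$ monomials of degree $k+1$
with $|\partial\mathcal F|\le C_k$.

Let $\mathcal A_i$ be the first $A_i$ monomials of degree $i$ in $x_1,x_2,\ldots$,
and let $\mathcal B_i$ be the first $B_i$ monomials of degree $i$ in
$x_0,x_1,\ldots$. Each family forms an order ideal. Put
$\mathcal F=\mathcal A_{k+1}\cup x_0\mathcal B_k$. Then
\[
\partial\mathcal F\subseteq\mathcal A_k\cup\mathcal B_k\cup x_0\,\partial\mathcal B_k .
\]
The members of $\mathcal B_k$ not divisible by $x_0$ form an initial segment
$\mathcal B'$ in $x_1,x_2,\ldots$, so one of $\mathcal B'$ and $\mathcal A_k$ contains the other.
If $\mathcal B'\subseteq\mathcal A_k$, then
$\partial\mathcal F\subseteq\mathcal A_k\cup x_0\mathcal B_{k-1}$, which has $C_k$
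elements. If $\mathcal A_k\subseteq\mathcal B'$, then
$\partial\mathcal F\subseteq\mathcal B_k$, because replacing a variable by $x_0$ never
moves a monomial later. In this case $|\partial\mathcal F|\le B_k\le C_k$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}:}
Let $P$ be tame, and use induction on its rank, starting from rank zero. If no facet
is large, apply Lemma~\ref{shallow} and Theorem~\ref{gthm}. If a facet $F$ omits
one vertex, then $g(P)=g(F)$, and $F$ is tame. If a facet $F$ omits exactly $a$ and
$b$, then $g(P)=g(F)+t\,g(P/ab)$. Both $g(F)$ and $g(P/ab)$ are $M$-sequences, by
Lemma~\ref{hered} and induction. Proposition~\ref{mono} and Lemma~\ref{mac}
finish the proof.
\qed

\noindent{\bf Proof of Corollary~\ref{few}:}
A facet that is not large has rank $d$ and at most $d+1$ vertices. Each of its
faces $x$ then has at most $\rho(x)+1$ vertices. So $P$ is tame, by
Lemma~\ref{corank}. If $P$ has at most $d+4$ vertices, then a facet omitting at
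least three has at most $d+1$, so the first statement applies. Conversely,
every $M$-sequence $(g_0,\ldots,g_{\lfloor d/2\rfloor})$ is the $g$-vector of a
simplicial $d$-polytope \cite{BL}, and that polytope has $g_1+d+1$ vertices.
\qed

The first statement of Corollary~\ref{few} places no bound on $g_1$. For instance, it
covers every polytope whose Gale diagram is in general position apart from
parallel and opposite vectors.

\vspace{\baselineskip}

{\bf Example.}
Let $w_1,w_2,w_3$ span ${\bf R}^2$ and have sum zero. Let $P_s$ be the polytope
whose Gale diagram consists of the six vectors $(w_i,\pm1)$, together with $s$ copies
each of $(0,0,1)$ and $(0,0,-1)$. It has dimension $d=2s+2$ and $d+4$ vertices, and
$P_0$ is a hexagon. For $s\ge1$, two opposite vectors $a$ and $b$ are the vertices omitted by a
facet $F$. This facet is an iterated pyramid over an octahedron, and
$P_s/ab=P_{s-1}$. So $g(P_s)=1+2t+t\,g(P_{s-1})$, and
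\[
g(P_s)=1+3t+3t^2+\cdots+3t^{s+1}.
\]
For $s\ge1$ the boundary of $P_s$ has no shallow triangulation, since the graph of
the octahedron has no four mutually adjacent vertices. Macaulay's bound on
$g_{k+1}$ is attained for $3\le k\le s$.

\vspace{\baselineskip}

For a convex polytope $P$, the inequality $g(P/x)\le g(P)$ holds for every face $x$.
Braden and MacPherson \cite{BM} proved this in the rational case, and by
\cite{Karu} the proof extends to all polytopes \cite{Braden}. Using it in place of
Proposition~\ref{mono}, we can drop tameness from the inductive step.

\begin{corollary}\label{convex}
Let $P$ be a convex polytope with a facet $F$ that omits exactly two vertices $a$
and $b$. If $g(F)$ and $g(P/ab)$ are $M$-sequences, then so is $g(P)$.
Consequently, if Stanley's conjecture fails for convex polytopes, then in a
counterexample of least dimension every facet omits at least three vertices.
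\end{corollary}

\section{Afterword}
Theorem~\ref{main} uses the face ring only on the part of the sphere that has a
shallow triangulation. Each remaining facet is handled by a numerical splitting,
which adds one variable to an order ideal of monomials. This is how the argument
avoids the octahedron of Section~1.

The first case left open is that of $d+5$ vertices. The new feature there is a
facet $F$ that omits three vertices and has no shallow triangulation. We know no
formula that writes $g(P)-g(F)$, for such a facet, as $t$ times a sum of
$M$-sequences each bounded by $g(P)$. A formula of that kind would be a natural
first step. Another test case is the class of all polytopes whose facets are
multiplexes. In an ordinary polytope, one order of the vertices
triangulates all the facets compatibly \cite{Bayer04}. Is the toric $g$-vector still
an $M$-sequence when the facets carry unrelated orders?

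\end{document}
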